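\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The excess factor under semigroup domination]{On the excess factor in eigenvalue estimates\\ for dominated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Rozenblum and Frank, a bound $C\lambda^\alpha$ on the $\gamma$-th moment of the negative eigenvalues at coupling constant $\lambda$ passes from the generator of a positive semigroup to the generator of any dominated one, at the cost of a factor $E(\alpha)=(e/\alpha)^\alpha\Gamma(\alpha+1)\sim\sqrt{2\pi\alpha}$. We lower this factor for all $\gamma\geq0$ and $\alpha>0$. It can be replaced by $E(\alpha)/E(\gamma)$, and its growth can be reduced from $\alpha^{1/2}$ to $\alpha^{1/3}$. The exponent $1/3$ is optimal for spectral measures, and for eigenvalues a factor of order $\log\alpha$ is unavoidable. We also prove a diamagnetic inequality for eigenvalue sums with the sharp constant $1/2$.
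\end{abstract}

\maketitle

\section{Introduction}

This paper is about the loss incurred when an eigenvalue estimate for a Schr\"odinger operator is carried over to its magnetic counterpart. The model case is the pair $H=-\Delta$ and $M=(-i\nabla-\mathbf A)^2$ in $L_2(\R^d)$, which is linked by the diamagnetic inequality
\begin{equation}\label{eq:dom}
|e^{-tM}f|\leq e^{-tH}|f| \quad\text{a.e., for all } f\in L_2,\ t>0 .
\end{equation}
This inequality orders the ground state energies of $H-V$ and $M-V$. It orders neither the numbers nor the sums of their negative eigenvalues \cite{AvHeSi}.

Nevertheless, \eqref{eq:dom} alone suffices to transfer estimates of Lieb--Thirring type. If $V\geq 0$ and $\tr(H-\lambda V)_-^\gamma\leq C\lambda^\alpha$ for all $\lambda\geq0$, then
\begin{equation}\label{eq:frank}
\tr(M-\lambda V)_-^\gamma\leq E(\alpha)\,C\lambda^\alpha,
\qquad E(\alpha):=\Big(\frac e\alpha\Big)^\alpha\Gamma(\alpha+1),\quad E(0):=1 .
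\end{equation}
Rozenblum \cite{Ro} proved this for $\gamma=0$ and Frank \cite{Fr1} for $\gamma>0$. The general version, which allows for singular perturbations, is \cite[Thm.~2.2]{Fr2}. The function $E$ is strictly increasing and $E(\alpha)\sim\sqrt{2\pi\alpha}$ as $\alpha\to\infty$. In the special case $V\equiv1$ the factor was lowered to $E(\alpha)/E(\gamma)$ in \cite[Thm.~2.7]{Fr2}; see also \cite{FrLiSe}. Some loss must occur: the results of Frank, Loss and Weidl \cite{FrLoWe} on homogeneous fields force a factor of at least $2(\gamma/(\gamma+1))^\gamma$ if $0\leq\gamma<1$ and $\alpha=\gamma+1$. We know of no later improvement of \eqref{eq:frank}.

Our main result, Theorem \ref{main}, concerns the best possible factor $R_{\gamma,\alpha}$ in the full generality of \cite{Fr2}. It states that
$$
R_{\gamma,\alpha}\leq\frac{E(\alpha)}{E(\gamma)}
\qquad\text{and, for }\alpha\geq1,\qquad
R_{\gamma,\alpha}\leq K\alpha^{1/3}
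$$
with an absolute constant $K$. The first inequality is strict for $\gamma=0$, so \eqref{eq:frank} is not sharp for any $\gamma\geq 0$ and $\alpha>0$. The second one improves the order of growth of all the upper bounds quoted above, including those for $\gamma=0$ and for $V\equiv1$. We also show that $R_{\gamma,\alpha}$ grows at least like $\log\alpha$, so no factor independent of $\alpha$ exists. We have not been able to close the gap between $\log\alpha$ and $\alpha^{1/3}$.

For $\gamma\geq1$ one can dispense with the power-like hypothesis altogether. In Theorem \ref{half} we prove that $\tr(M-V)_-^\gamma\leq\tr(\frac12H-V)_-^\gamma$, and that in the abstract setting $\frac12$ is sharp.

The earlier proofs use \eqref{eq:dom} only through a comparison of heat traces. Such a comparison permits all of the heat trace to come from a single eigenvalue, and this is the origin of $\sqrt\alpha$. In the second part of the paper we exploit positivity further, through an entropy inequality. The outcome is a comparison of spectral measures, Theorem \ref{local}, in which the exponent $1/3$ is optimal.

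We take from \cite{Ro,Fr2} the domination of the Birman--Schwinger semigroups, and from Hein\"avaara \cite{He} the existence of tracial joint spectral measures. Other borrowed ideas are credited where they appear.

\section{The abstract transfer theorem}

The main result is stated in Subsection \ref{sec:setting} and proved in Subsections \ref{sec:upper} and \ref{sec:lower}, up to one ingredient which occupies Section \ref{sec:local}. The last two subsections contain the inequality for eigenvalue sums and some examples.

\subsection{Setting and main result}\label{sec:setting}

We work in the framework of \cite[Sec.~2.1]{Fr2}. Let $X$ and $Y$ be sigma-finite measure spaces. Let $H$ and $M$ be non-negative self-adjoint operators in $L_2(X)$, with forms $h$ and $m$, which satisfy \eqref{eq:dom}. Let $G$ be a linear map into $L_2(Y)$ whose domain in $L_2(X)$ contains both form domains, and suppose that $\|Gu\|^2$ has relative form bound zero with respect to $h$. We require that for $u,v\in\dom G$ with $0\leq v\leq|u|$ the functions $\re u$, $|u|$ and $v\sgn u$ lie in $\dom G$, and that
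$$
(G\re u,G\im u)\in\R,\qquad |Gu|=G|u|,\qquad (Gv,G|u|)=\re(G(v\sgn u),Gu).
$$
Multiplication by $\sqrt V$ is the basic example. The operators generated by $h[u]-\lambda\|Gu\|^2$ and $m[u]-\lambda\|Gu\|^2$ are written $H-\lambda G^*G$ and $M-\lambda G^*G$.

We denote by $N(\lambda,A)$ the rank of the spectral projection of $A$ for $(-\infty,\lambda)$. Thus $\tr A_-^0=N(0,A)$ and
\begin{equation}\label{eq:layer}
\tr A_-^\gamma=\int_0^\infty N(-s^{1/\gamma},A)\,ds,\qquad\gamma>0 .
\end{equation}
Let $R_{\gamma,\alpha}$ be the smallest number such that, for all $H,M,G$ as above and all $C>0$, the bound
\begin{equation}\label{eq:ass}
\tr(H-\lambda G^*G)_-^\gamma\leq C\lambda^\alpha\qquad\text{for all }\lambda\geq0
\end{equation}
implies
\begin{equation}\label{eq:concl}
\tr(M-\lambda G^*G)_-^\gamma\leq R_{\gamma,\alpha}\,C\lambda^\alpha\qquad\text{for all }\lambda\geq0 .
\end{equation}
Only $\alpha\geq\gamma$ is of interest, since otherwise \eqref{eq:ass} forces the perturbation to vanish.

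\begin{theorem}\label{main}
Let $0\leq\gamma\leq\alpha$ and $\alpha>0$.
\begin{enumerate}
\item[(a)] One has $R_{\gamma,\alpha}\leq E(\alpha)/E(\gamma)$, with strict inequality if $\gamma=0$.
\item[(b)] There is an absolute constant $K$ such that $R_{\gamma,\alpha}\leq K\alpha^{1/3}$ if $\alpha\geq1$.
\item[(c)] If $\alpha-\gamma\geq16$, then $R_{\gamma,\alpha}\geq\lfloor\log_{16}(\alpha-\gamma)\rfloor/(9E(\gamma))$.
\end{enumerate}
\end{theorem}

Our proof gives $K=3\cdot10^5$, a value we have not tried to optimize. Part (b) is therefore a statement about the order of growth, and for numerical purposes one should use (a).

\subsection{Proof of the upper bounds}\label{sec:upper}

Let $A$ and $B$ be non-negative self-adjoint operators, each acting in a closed subspace of $L_2(Y)$, and extend $e^{-tA}$ and $e^{-tB}$ by zero to the orthogonal complements. We call $(A,B)$ a \emph{dominated pair} if $|e^{-tB}f|\leq e^{-tA}|f|$ for all $f\in L_2(Y)$ and $t>0$. We use two known facts.

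First, for every $\tau>0$ there is a dominated pair $(A_\tau,B_\tau)$ such that for all $\lambda>0$
\begin{equation}\label{eq:bs}
N(-\tau,H-\lambda G^*G)=N(\lambda,A_\tau),\qquad N(-\tau,M-\lambda G^*G)=N(\lambda,B_\tau).
\end{equation}
These operators are the inverses of the Birman--Schwinger operators; see \cite{Ro} and the proof of \cite[Lemma 2.6]{Fr2}. Second, if $(A,B)$ is a dominated pair and $e^{-tA}$ is Hilbert--Schmidt, then so is $e^{-tB}$, and its kernel is bounded in modulus by that of $e^{-tA}$; see \cite[Thm.~2.13]{Si}.

Since $G$ may be replaced by $\sqrt\lambda\,G$, it suffices to prove \eqref{eq:concl} for $\lambda=1$. The gain for $\gamma>0$ comes from the following lemma, which involves only one of the two operators.

\begin{lemma}\label{laplace}
For all $\gamma>0$ and $t>0$,
$$
\tr(M-G^*G)_-^\gamma\leq\frac{te^t}{E(\gamma)}\int_0^\infty\tr(M-\lambda G^*G)_-^\gamma\,e^{-t\lambda}\,d\lambda .
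$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(a) for $\gamma>0$]
By the second fact, $\tr e^{-tB_\tau}\leq\tr e^{-tA_\tau}$. By \eqref{eq:bs}, this compares the Laplace transforms in $\lambda$ of the two counting functions. We integrate over $\tau$ as in \eqref{eq:layer} and use \eqref{eq:ass} to get
$$
\int_0^\infty\tr(M-\lambda G^*G)_-^\gamma\,e^{-t\lambda}\,d\lambda\leq C\,\Gamma(\alpha+1)\,t^{-\alpha-1}.
$$
Now apply Lemma \ref{laplace} with $t=\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{laplace}]
For numbers $p,q\geq0$ we have
\begin{equation}\label{eq:scalar}
(q-p)_+^\gamma\leq\frac{te^t}{E(\gamma)}\int_0^\infty(\lambda q-p)_+^\gamma\,e^{-t\lambda}\,d\lambda .
\end{equation}
Indeed, for $q>0$ the right side equals $(q/t)^\gamma(\gamma/e)^\gamma e^{s}$ with $s=t(1-p/q)$, and $s_+^\gamma\leq(\gamma/e)^\gamma e^s$.

By Hein\"avaara's theorem \cite[Thm.~1.4]{He}, applied to the function $s_+^\gamma$, for any two Hermitian matrices $P$ and $Q$ there is a positive measure $\omega$ on $\R^2$ such that
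$$
\tr(xP+yQ)_+^\gamma=\gamma(\gamma+1)\int_{\R^2}(xp+yq)_+^\gamma\,d\omega(p,q)\qquad\text{for all }x,y\in\R .
$$
If $P,Q\geq0$, the choices $(x,y)=(-1,0)$ and $(0,-1)$ show that $\omega$ is carried by $\{p,q\geq0\}$. Integrating \eqref{eq:scalar} against $\omega$, we obtain the same inequality for $\tr(Q-P)_+^\gamma$ and $\tr(\lambda Q-P)_+^\gamma$.

Let $P$ and $Q$ represent the forms $m[u]$ and $\|Gu\|^2$ on a finite-dimensional subspace of $\dom m$. By the variational principle, $\tr(M-\lambda G^*G)_-^\gamma$ is the supremum of $\tr(\lambda Q-P)_+^\gamma$ over all such subspaces. This gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) for $\gamma=0$]
Let $(A,B)=(A_\tau,B_\tau)$, so that $N(\lambda,A)\leq C\lambda^\alpha$. Let $k_t$ be the kernel of $e^{-tA}$. Let $P$ be the kernel of the spectral projection of $B$ for $[0,1)$, let $n$ be its rank and $\rho(y)=P(y,y)$ its density. Since $|P(y,y')|^2\leq\rho(y)\rho(y')$, we have for $s>r>0$
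$$
\iint|P|\,k_s\geq\tr Pe^{-sB}\geq e^{-s}n,\qquad
\iint|P|\,k_r\leq(\sqrt\rho,e^{-rA}\sqrt\rho)\leq n .
$$
Moreover $\iint|P|^2=n$. For $0<c<e^{-s}$ the Schwarz inequality therefore gives
$$
(e^{-s}-c)^2\,n\leq\tr(e^{-sA}-ce^{-rA})^2\leq\tr F(A),
$$
where $F(\lambda):=(e^{-s\lambda}-ce^{-r\lambda})_+^2+c^2e^{-2r\lambda}$. As $F$ decreases to zero, $\tr F(A)\leq C\int_0^\infty F\,d(\lambda^\alpha)$. Also, $F(\lambda)\leq e^{-2s\lambda}-2ce^{-(s+r)\lambda}+2c^2e^{-2r\lambda}$. With $s=\alpha/2$ and $r=\alpha/20$ we arrive at
$$
n\leq C\,E(\alpha)\,\frac{1-2c\,(20/11)^\alpha+2c^2\,10^\alpha}{(1-c\,e^{\alpha/2})^2}.
$$
Since $20/11>\sqrt e$, the fraction is less than one for a small $c$ depending only on $\alpha$. Finally, let $\tau\to0$.
\end{proof}

Part (b) rests on the following result, which is proved in Section \ref{sec:local}.

\begin{theorem}\label{local}
Let $(A,B)$ be a dominated pair. Let $f$ and $g$ belong to the spaces in which $A$ and $B$ act, with $|g|\leq f$ a.e., and put $\mu(I):=\|1_I(A)f\|^2$ and $\nu(I):=\|1_I(B)g\|^2$. If $\alpha\geq1$ and $\mu([0,\lambda])\leq C\lambda^\alpha$ for all $\lambda\geq0$, then
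$$
\nu([0,\lambda])\leq K\alpha^{1/3}\,C\lambda^\alpha\qquad\text{for all }\lambda\geq0
$$
with an absolute constant $K$. The factor $K\alpha^{1/3}$ cannot be replaced by one which is $o(\alpha^{1/3})$ as $\alpha\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $(A,B)$ be a dominated pair with $N(\lambda,A)\leq C'\lambda^\alpha$ for all $\lambda\geq 0$. Then $(A\otimes1,B\otimes1)$ is a dominated pair over $Y\times Y$. Let $f$ and $g$ be the kernels of $e^{-\eta A}$ and $e^{-\eta B}$, where $\eta>0$. Then $|g|\leq f$, and $\mu$ and $\nu$ are the eigenvalue counting measures of $A$ and $B$ weighted by $e^{-2\eta\lambda}$. Theorem \ref{local} and the limit $\eta\to0$ give $N(1,B)\leq K\alpha^{1/3}C'$.

For $\gamma=0$ we apply this to $(A_\tau,B_\tau)$ and let $\tau\to0$. For $\gamma>0$ we apply it to the direct sum of the pairs $(A_{\tau_k},B_{\tau_k})$ with $\tau_k=(k\epsilon)^{1/\gamma}$, $1\leq k\leq n$. The integrand in \eqref{eq:layer} is non-increasing, so \eqref{eq:ass} allows us to take $C'=C/\epsilon$. Hence
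$$
\epsilon\sum_{k=1}^nN\big(-(k\epsilon)^{1/\gamma},M-G^*G\big)\leq K\alpha^{1/3}C .
$$
It remains to let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}

On $\ell_2(\{\pm1\}^n)$ let $\Lambda_n:=\frac12\sum_{i=1}^n(1-F_i)$, where $F_i$ flips the $i$-th coordinate. The products of $k$ distinct coordinates are eigenfunctions with eigenvalue $k$, which thus has multiplicity $\binom nk$. Let $\Lambda_n^+$ and $\Lambda_n^-$ be the parts of $\Lambda_n$ on functions which are even and odd under $x\mapsto-x$. They carry the even and the odd $k$, respectively. We regard both as operators on $\ell_2(\{x:x_1=1\})$. If $k_t\geq0$ is the heat kernel of $\Lambda_n$, their heat kernels are $k_t(x,y)\pm k_t(x,-y)$. Hence $(\Lambda_n^+,\Lambda_n^-)$ is a dominated pair.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $\kappa=\alpha-\gamma$, $J=\lfloor\log_{16}\kappa\rfloor$ and $G=I$. Let $H$ be the direct sum, over $n=2,4,\dots,2^J$, of $2^J/n$ copies of $1+\kappa^{-1}(\log n)(\Lambda_n^+-1)$. Define $M$ in the same way with $\Lambda_n^-$. Then \eqref{eq:dom} holds, and $M$ has the eigenvalue $1$ with multiplicity $J2^J$.

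All eigenvalues of $H$ and $M$ have the form $1+x$ with $x=\kappa^{-1}(k-1)\log n$ and $0\leq k\leq n$. Here $\kappa x^2\leq n^4/\kappa\leq1$, so $|x|\leq1/4$ and $H,M\geq0$. From $\log(1+x)\geq x-x^2$ we get $(1+x)^\kappa\geq n^{k-1}/e$. Since $\binom nk\leq n^k/k!$,
$$
N(\lambda,H)\leq2^J\sum_{k\text{ even}}\frac1{k!}\sum_{n:\,n^{k-1}\leq e\lambda^\kappa}n^{k-1}
\leq2^J\cosh(1)\,2e\lambda^\kappa\leq9\cdot2^J\lambda^\kappa .
$$
We used that for fixed $k\neq1$ the numbers $n^{k-1}$ are distinct powers of two. By \eqref{eq:layer}, assumption \eqref{eq:ass} holds with $C=9\cdot2^J\,\Gamma(\gamma+1)\Gamma(\kappa+1)/\Gamma(\alpha+1)$. On the other hand, $\tr(M-\lambda)_-^\gamma\geq J2^J(\lambda-1)^\gamma$ for $\lambda>1$. Letting $\lambda\downarrow\alpha/\kappa$ we find
$$
R_{\gamma,\alpha}\geq\frac J9\,\frac{E(\alpha)}{E(\gamma)E(\kappa)}\geq\frac{J}{9E(\gamma)},
$$
as claimed.
\end{proof}

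\subsection{A diamagnetic inequality for eigenvalue sums}

The next result needs no information on how the eigenvalues depend on the coupling constant.

\begin{theorem}\label{half}
In the setting of Subsection \ref{sec:setting}, for every $\gamma\geq1$,
$$
\tr(M-G^*G)_-^\gamma\leq\tr\big(\tfrac12H-G^*G\big)_-^\gamma .
$$
If $\frac12$ is replaced by a larger number, the inequality fails in general, even with an additional constant factor on the right side.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_n\in\dom m$ be orthonormal. Put $\rho=\sum_j|u_j|^2$ and $v_{ij}=u_i\overline{u_j}/\sqrt\rho$, with $v_{ij}=0$ where $\rho=0$. Then $\sum_{i,j}|v_{ij}|^2=\rho$. By Bessel's inequality,
$$
\sum_{i,j}|(v_{ij},\psi)|^2\leq\sum_j\|u_j\psi/\sqrt\rho\|^2\leq\|\psi\|^2,
$$
so $Q:=\sum_{i,j}(v_{ij},\cdot)\,v_{ij}$ satisfies $0\leq Q\leq1$ and $\tr Q=n$. We claim that
$$
\sum_{i,j}(v_{ij},e^{-tH}v_{ij})+(\sqrt\rho,e^{-tH}\sqrt\rho)\geq2\sum_j(u_j,e^{-tM}u_j).
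$$
This holds for arbitrary $u_j\in L_2(X)$. By continuity it suffices to check it for simple functions with values $u_j(a)$ on disjoint sets $X_a$. With $P_{ab}=\sum_j\overline{u_j(a)}u_j(b)$, it then follows from $(1_{X_a},e^{-tH}1_{X_b})\geq|(1_{X_a},e^{-tM}1_{X_b})|$ and
$$
|P_{ab}|^2/\sqrt{\rho(a)\rho(b)}+\sqrt{\rho(a)\rho(b)}\geq2|P_{ab}| .
$$
We subtract both sides of the claim from $2n$, divide by $t$ and let $t\to0$. This shows that $v_{ij},\sqrt\rho\in\dom h$ and
$$
\sum_{i,j}h[v_{ij}]+h[\sqrt\rho]\leq2\sum_jm[u_j],
$$
a relative of the Hoffmann-Ostenhof inequality \cite{HoHo}.

Next, $G$ commutes with moduli, so it preserves order and finite maxima. Up to a factor $1-\epsilon$, the norm of any $z\in\C^n$ is the maximum of $|\zeta\cdot z|$ over a fixed finite set of unit vectors $\zeta$. It follows that $G\sqrt\rho=(\sum_j|Gu_j|^2)^{1/2}$, and in the same way $G\sqrt\rho=(\sum_{i,j}|Gv_{ij}|^2)^{1/2}$. Using $Q$ as a trial density matrix we obtain, for $\tau\geq0$,
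$$
-\tr\big(\tfrac12H-G^*G+\tau\big)_-\leq\sum_j\big(m[u_j]-\|Gu_j\|^2+\tau\big).
$$
The infimum of the right side is $-\tr(M-G^*G+\tau)_-$. This settles $\gamma=1$, and $\gamma>1$ follows by integrating against $\tau^{\gamma-2}\,d\tau$ as in \cite{AiLi}.

For $c>\frac12$ take $H=\Lambda_n^+$, $M=\Lambda_n^-$ and $G=\sqrt{2c}$. Then $\tr(cH-G^*G)_-^\gamma=(2c)^\gamma$, whereas $\tr(M-G^*G)_-^\gamma\geq n(2c-1)^\gamma$ is unbounded in $n$.
\end{proof}

\subsection{Examples}

For the Laplacian on $\R^d$ with an ordinary potential, direct methods give better magnetic constants than the abstract transfer. Theorem \ref{main} is meant for cases in which the non-magnetic proof does not accommodate a field.

One such case is the proof of the Hardy--Lieb--Thirring inequalities for $(-\Delta)^s$, $0<s\leq1$, $s<d/2$, in \cite{Fr1}. There $\alpha=\gamma+d/(2s)$. For $d=3$ and $\gamma=1$ the factor drops from about $4.10$ to $1.51$ if $s=1$, and from about $5.12$ to $1.88$ if $s=1/2$. As $\gamma\to\infty$ the new factor tends to $1$, while the old one diverges. For the surface potentials of \cite[Sec.~2.4.2]{Fr2} one has $\alpha=2\gamma+d$, and the new factor tends to $\sqrt2$.

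\section{Spectral measures of dominated semigroups}\label{sec:local}

This section contains the proof of Theorem \ref{local}. For vectors, all products, moduli, minima and inequalities are understood entrywise, and norms are Euclidean.

\subsection{Reduction to matrices}

The finite-dimensional statement is the following.

\begin{proposition}\label{matrix}
Let $A$ and $B$ be Hermitian matrices with $|(e^{-tB})_{xy}|\leq(e^{-tA})_{xy}$ for all $x,y$ and $t>0$, and let $|g|\leq f$. Assume that
\begin{equation}\label{eq:exp}
\|1_{(-\infty,s]}(A)f\|^2\leq e^s\qquad\text{for all }s\in\R,
\end{equation}
and that $\|e^{-A/4}f\|^2\leq e^L$ for some $L\geq1$. Then
$\|1_{[-1,0]}(B)g\|^2\leq K_0L^{1/3}$ with $K_0=23040\,\pi$.
\end{proposition}

\begin{proof}[Proof of the inequality in Theorem \ref{local}]
We first show that for every $\lambda>0$
\begin{equation}\label{eq:window}
\nu\big((\lambda-\lambda/\alpha,\lambda)\big)\leq2K_0(2\alpha)^{1/3}\,C\lambda^\alpha .
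\end{equation}
After rescaling the operators and the vectors, we may assume that $\lambda=\alpha$ and $C\alpha^\alpha=\frac12$. Since $(1+s/\alpha)^\alpha\leq e^s$ for $s\geq-\alpha$, and $\Gamma(\alpha+1)\leq\alpha^\alpha$, we then have
\begin{equation}\label{eq:mu}
\mu((-\infty,\alpha+s])\leq\tfrac12e^s,\qquad
\int e^{-(s-\alpha)/2}\,d\mu(s)\leq\tfrac12(2\sqrt e)^\alpha<e^{2\alpha}.
\end{equation}

Let $\Pi$ be the projection onto the span of the indicator functions of finitely many disjoint sets of finite positive measure. On its range, with the normalized indicators as a basis, consider the non-negative matrices $\epsilon^{-1}\Pi(1-e^{-\epsilon A})\Pi$ and $\epsilon^{-1}\Pi(1-e^{-\epsilon B})\Pi$. The entries of $\Pi e^{-\epsilon B}\Pi$ are bounded in modulus by those of $\Pi e^{-\epsilon A}\Pi$. By the exponential series, the two matrices therefore have the domination property of Proposition \ref{matrix}. Moreover, $|\Pi g|\leq\Pi f$.

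Let first $\Pi\to1$ strongly and then $\epsilon\to0$. The spectral measures of these matrices in $\Pi f$ and $\Pi g$ converge weakly to $\mu$ and $\nu$. Thus there are matrices $A_n,B_n$ and vectors $f_n,g_n$ of this kind whose spectral measures satisfy $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly.

For large $n$ we have $\mu_n((-\infty,\alpha+s])\leq e^s$ for all $s$. This is trivial if $s<-\alpha$ or $e^s\geq\|f\|^2$. On the remaining bounded interval it follows from \eqref{eq:mu} and weak convergence, applied at the points of a grid of mesh $\frac12$, because $\frac12\sqrt e<1$. Likewise, $\|e^{-(A_n-\alpha)/4}f_n\|^2\leq e^{2\alpha}$ for large $n$. Proposition \ref{matrix} applies to $A_n-\alpha$ and $B_n-\alpha$ with $L=2\alpha$. Since $\nu(I)\leq\liminf\nu_n(I)$ for open $I$, we obtain \eqref{eq:window}.

Finally, $\nu(\{0\})=\lim_{t\to\infty}\|e^{-tB}g\|^2\leq\mu(\{0\})=0$. Hence, for all but countably many $\lambda$, none of the points $\lambda(1-1/\alpha)^j$, $j\geq0$, is an atom of $\nu$. We sum \eqref{eq:window} over these points and use $(1-1/\alpha)^\alpha\leq1/e$. This gives the assertion for such $\lambda$, and by monotonicity for all $\lambda$, with $K=2^{4/3}K_0\,e/(e-1)<3\cdot10^5$.
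\end{proof}

\subsection{Proof of Proposition \ref{matrix}}

We combine two facts about positive solutions of heat equations. The first is a Harnack inequality in the mean: such a solution keeps a fixed portion of its size during a time of order $L^{-1/3}$.

\begin{lemma}\label{harnack}
Let $S$ be a real, positive semi-definite matrix with non-positive off-diagonal entries, and let $w_t=e^{-tS}w_0$, $t\in\R$. Assume that for some $T>0$ and $L\geq1$ the vector $w_{-T}$ is strictly positive and $\|w_{-T}\|^2\leq e^L\|w_0\|^2$. Put $r=TL^{-1/3}/24$ and $\varphi=\min_{r\leq t\leq6r}w_{-t}$. Then $(\varphi,w_0)\geq\frac15\|w_0\|^2$.
\end{lemma}

The second says that under \eqref{eq:exp} the part of a solution which persists during a time $r$ has size at most of order $1/r$.

\begin{lemma}\label{persist}
Let $A$ and $f$ be as in Proposition \ref{matrix}, let $f_t=e^{-tA}f$ and $0<r\leq\frac1{10}$. If $0\leq\varphi\leq f_t$ for all $t\in[\frac12-5r,\frac12]$, then $(\varphi,f_{1/2+r})\leq4\pi/r$.
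\end{lemma}

We postpone the proofs of the lemmas to the next two subsections.

\begin{proof}[Proof of Proposition \ref{matrix}]
Since $e^{-tA}$ has non-negative entries, $A$ is real with non-positive off-diagonal entries. Let $U=1_{[-1,0]}(B)g$. We may assume that $\|U\|^2\geq4\sqrt e$. The vector
$$
v:=\int_0^\infty e^{-s}\,|e^{sB}U|\,ds
$$
satisfies $\|v\|\leq\|U\|$ and $(v,f)\geq\int_0^\infty e^{-s}(e^{sB}U,g)\,ds\geq\frac12\|U\|^2$. By domination,
$$
e^{-tA}v\geq\int_t^\infty e^{-s}\,|e^{(s-t)B}U|\,ds=e^{-t}v ,
$$
and differentiating at $t=0$ gives $Av\leq v$.

Call two indices $x\neq y$ adjacent if $A_{xy}\neq0$. Let $\Omega$ be the union of those connected components of $\{v>0\}$ on which $f$ does not vanish identically. Let $A_\Omega$ be the corresponding principal submatrix of $A$, and put
$$
S:=A_\Omega-\operatorname{diag}(Av/v),\qquad z_t:=e^{-tS}(f|_\Omega).
$$
The matrix $S$ has non-positive off-diagonal entries and annihilates the strictly positive vector $v|_\Omega$. By the Perron--Frobenius theorem it is positive semi-definite. Since $Av/v\leq1$, we have $0<z_t\leq e^tf_t$ on $\Omega$ for $t>0$. We extend $z_t$ by zero. Since $(v,z_t)=(v,f)$, we have $\|z_t\|^2\geq\frac14\|U\|^2\geq\sqrt e$.

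Let $T=\frac14$, $r=L^{-1/3}/96$ and $w_t=z_{1/2+r+t}$. Then
$$
\|w_{-T}\|^2\leq\|z_{1/4}\|^2\leq e^{1/2+L}\leq e^L\|w_0\|^2 ,
$$
so Lemma \ref{harnack} applies, with $\varphi=\min\{z_t:\frac12-5r\leq t\leq\frac12\}$. Lemma \ref{persist} applies to $e^{-1/2}\varphi$. Together they give
$$
\tfrac14\|U\|^2\leq\|w_0\|^2\leq5(\varphi,w_0)\leq5e^{1/2+r}(\varphi,f_{1/2+r})\leq20\pi e^{1+r}/r .
$$
As $e^{1+r}\leq3$, the proposition follows.
\end{proof}

\subsection{Proof of Lemma \ref{harnack}}

We compare the solution with a copy of itself run at a different speed. This idea comes from the thermodynamic uncertainty relations of statistical physics. In particular, the elementary bound in Step 1 is a dual form of the quadratic bound of Gingrich, Horowitz, Perunov and England \cite[(12)]{GiHoPeEn}. The curve $\Psi_t$ below is an entropic interpolation in the sense of \cite{Le}.

By scaling we may assume that $T=2$ and $\|w_0\|=1$. Let $\beta=(w_0,Sw_0)\geq0$ and $u_t=e^{\beta t}w_t$. For $|t|\leq2$, the vector $\Psi_t:=u_tu_{-t}=w_tw_{-t}$ is a strictly positive probability vector. For $|t|,|\tau|\leq2$ we define
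$$
\sigma(t):=\sum_x\Psi_t(x)\log\frac{u_{-t}(x)}{u_t(x)},\qquad
D(t,\tau):=\sum_x\Psi_t(x)\log\frac{u_t(x)}{u_\tau(x)} .
$$
The function $\sigma$ is odd, and by Jensen's inequality $\sigma(2)\leq\log\|u_{-2}\|^2\leq L$.

\emph{Step 1.} We show that $\sigma'\geq0$ and that for every $\theta>0$
\begin{equation}\label{eq:diff}
\partial_tD+\theta\,\partial_\tau D\leq\frac{(\theta-1)^2}{4\theta}\,\sigma'(t).
\end{equation}
For $x\neq y$ let $p_{xy}=-S_{xy}u_{-t}(x)u_t(y)\geq 0$. Then $\partial_t\Psi_t(x)=\sum_{y\neq x}(p_{xy}-p_{yx})$. By the choice of $\beta$,
\begin{equation}\label{eq:energy}
\sum_x\Psi_t\,\partial_t\log u_{\pm t}=\mp(u_{-t},(S-\beta)u_t)=0 .
\end{equation}
Thus only the derivative of $\Psi_t$ contributes to $\sigma'$ and $\partial_tD$. Put $\ell=\log(u_t/u_\tau)$. Using \eqref{eq:energy} once more,
$$
\partial_\tau D=\sum_x\Psi_t\Big(\frac{Su_\tau}{u_\tau}-\frac{Su_t}{u_t}\Big)=\sum_{x\neq y}p_{xy}\big(1-e^{\ell(x)-\ell(y)}\big).
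$$
For each unordered pair $\{x,y\}$ with $S_{xy}\neq0$ write $p_{xy}=\frac q2e^{\phi}$, $p_{yx}=\frac q2e^{-\phi}$ and $\xi=\ell(x)-\ell(y)$. Summing over these pairs, we have
$$
\sigma'=\sum2q\,\phi\sinh\phi,\qquad
\partial_tD=\sum q\,\xi\sinh\phi,\qquad
\partial_\tau D=\sum q\big(\cosh\phi-\cosh(\phi+\xi)\big).
$$
In particular $\sigma'\geq0$. Since $s\mapsto\cosh\sqrt s$ is convex,
$$
\cosh(\phi+\xi)-\cosh\phi\geq\frac{\sinh\phi}{\phi}\Big(\phi\xi+\frac{\xi^2}2\Big),
$$
where the quotient is $1$ at $\phi=0$. Each pair therefore contributes to the left side of \eqref{eq:diff} at most
$$
q\,\frac{\sinh\phi}\phi\Big((1-\theta)\phi\xi-\frac{\theta\xi^2}2\Big)\leq\frac{(\theta-1)^2}{2\theta}\,q\,\phi\sinh\phi .
$$
This proves \eqref{eq:diff}. Consequently, if $\tau:[a,b]\to[-2,2]$ is continuous, is piecewise $C^1$ on $[a,b)$ with $\tau'>0$, and satisfies $\tau(a)=a$, then
\begin{equation}\label{eq:retime}
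D(b,\tau(b))\leq\int_a^b\frac{(\tau'(t)-1)^2}{4\tau'(t)}\,\sigma'(t)\,dt,\qquad -2\leq a<b\leq 2 .
\end{equation}

\emph{Step 2.} We show that
\begin{equation}\label{eq:cubic}
\sigma(a)\leq\tfrac32La^3\qquad\text{for }0<a\leq1 .
\end{equation}
This is where the exponent $1/3$ originates. Let $0<\rho<1$. Since $\Psi_\rho$ and $u_0^2$ are probability vectors,
$$
0\leq\sum_x\Psi_\rho\log(\Psi_\rho/u_0^2)=2D(-\rho,0)-\sigma(\rho).
$$
We apply \eqref{eq:retime} on $[-2,-\rho]$. We take $\tau(t)=-\sqrt{t^2-\rho^2}$ on $[-1,-\rho]$, and let $\tau$ be affine on $[-2,-1]$ with $\tau(-2)=-2$. There its slope lies in $[1,1+\rho^2]$. Since $\sigma'$ is even, we obtain
\begin{equation}\label{eq:integral}
\sigma(\rho)\leq\int_\rho^1k(\rho/s)\,\sigma'(s)\,ds+\frac{\rho^4}2\big(\sigma(2)-\sigma(1)\big),
\qquad k(y):=\frac{(1-\sqrt{1-y^2})^2}{2\sqrt{1-y^2}} .
\end{equation}
The substitution $y=\sin\vartheta$ gives
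$$
\int_0^1k(y)\,\frac{dy}{y^4}=\int_0^{\pi/2}\frac{d\vartheta}{2(1+\cos\vartheta)^2}=\frac13 .
$$
We multiply \eqref{eq:integral} by $3\rho^{-4}$ and integrate over $a<\rho<1$. Integrating by parts on the left and using Fubini's theorem on the right, we find
$$
\frac{\sigma(a)}{a^3}-\sigma(1)+\int_a^1\frac{\sigma'(s)}{s^3}\,ds
\leq\int_a^1\frac{\sigma'(s)}{s^3}\,ds+\frac32\big(\sigma(2)-\sigma(1)\big).
$$
The two integrals cancel. Since $\sigma(1)\geq0$ and $\sigma(2)\leq L$, this proves \eqref{eq:cubic}.

\emph{Step 3.} We bound the speed of $\sqrt{\Psi_t}$. Let $0<\epsilon<t\leq\frac12$. From \eqref{eq:retime} with affine $\tau$ on $[0,t]$ and on $[-2t,-t]$ we get
$$
D(t,t+\epsilon)\leq\frac{\epsilon^2\,\sigma(t)}{4t(t+\epsilon)},\qquad
D(-t,-t-\epsilon)\leq\frac{\epsilon^2\,(\sigma(2t)-\sigma(t))}{4t(t-\epsilon)} .
$$
The left sides add up to $\sum_x\Psi_t\log(\Psi_t/\Psi_{t+\epsilon})=2\epsilon^2\|\partial_t\sqrt{\Psi_t}\|^2+o(\epsilon^2)$. Letting $\epsilon\to0$ and using \eqref{eq:cubic},
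$$
\|\partial_t\sqrt{\Psi_t}\|^2\leq\frac{\sigma(2t)}{8t^2}\leq\frac32Lt .
$$

\emph{Step 4.} Recall that $6r=\frac12L^{-1/3}\leq\frac12$, and let $\psi=\min_{0\leq t\leq6r}\sqrt{\Psi_t}$. Then $\psi\leq w_0$ and, by Step 3,
$$
\|w_0-\psi\|\leq\int_0^{6r}\sqrt{\tfrac32Lt}\,dt=\frac1{\sqrt{12}}<0.3 .
$$
Let $w^*=\max_{r\leq t\leq6r}w_t$. Since $S\geq0$, we have $\|Sw_t\|\leq1/(et)$ for $t>0$, and so
$$
\|w^*\|\leq\|w_r\|+\int_r^{6r}\|Sw_t\|\,dt\leq1+\frac{\log6}e<\frac53 .
$$
Now $w_{-t}=\Psi_t/w_t$ gives $\varphi\geq\psi^2/w^*$. By H\"older's inequality,
$$
(\varphi,w_0)\geq\sum_x\frac{\psi^3}{w^*}\geq\frac{\|\psi\|^3}{\|w^*\|}\geq\frac35\,(0.7)^3>\frac15 .
$$
This proves Lemma \ref{harnack}.\qed

\subsection{Proof of Lemma \ref{persist}}

Let $0<b\leq1$ and $t=\frac12+\frac b4$. We first show that
\begin{equation}\label{eq:step}
(\psi,f_t)\leq\frac{4\pi}b+\frac14(\psi,f_{t+b})\qquad\text{whenever }0\leq\psi\leq f_t .
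\end{equation}
Let $\chi$ equal $f_t$ on the set $\{f_{t+b}\leq4f_t\}$ and zero elsewhere. Splitting the sum $(\psi,f_t)$ according to this set, we see that it suffices to prove $\|\chi\|^2\leq4\pi/b$.

Put $W=1+\frac14e^{-bA}$. Since $e^{-bA}\chi\leq f_{t+b}$, we have $(\chi,W\chi)\leq2\|\chi\|^2$. Therefore
$$
\|\chi\|^4=(\chi,f_t)^2\leq2\|\chi\|^2\,(f_t,W^{-1}f_t).
$$
Here $(f_t,W^{-1}f_t)=(f,F(A)f)$ with $F(s)=(e^{(1+b/2)s}+\frac14e^{(1-b/2)s})^{-1}$. This function decreases to zero, so \eqref{eq:exp} gives
$$
(f,F(A)f)\leq\int_\R F(s)e^s\,ds=\frac2b\int_0^\infty\frac{dy}{1+y^2/4}=\frac{2\pi}b .
$$
This proves \eqref{eq:step}.

We remove the last term in \eqref{eq:step} by an iteration familiar from regularity theory \cite{GiGi}. Let $b_k=2^{1-k}r$, $s_0=r$, $s_{k+1}=s_k+b_k$ and $\Theta_k=(\varphi,f_{1/2+s_k})$. Then $0\leq s_k-b_k/2\leq5r$, so $\varphi\leq f_{1/2-s_k+b_k/2}$. Hence $\psi=e^{-(s_k-b_k/4)A}\varphi$ satisfies $0\leq\psi\leq f_{1/2+b_k/4}$. With this $\psi$ and $b=b_k$, inequality \eqref{eq:step} reads $\Theta_k\leq4\pi/b_k+\frac14\Theta_{k+1}$. The sequence $(\Theta_k)$ is bounded, and so $\Theta_0\leq\sum_{k\geq0}4^{-k}\,4\pi/b_k=4\pi/r$.\qed

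\subsection{Optimality of the exponent}

It remains to prove the last assertion of Theorem \ref{local}. We use the ground state of a ball, which is the extremal function in Chiti's inequality \cite{Ch}. Let $\alpha=d/2$, let $A=-\Delta$ in $L_2(\R^d)$ and let $B$ be the Dirichlet Laplacian in the unit ball. Let $f$ and $g$ be their heat kernels at time $\eta$ with one argument at the origin. The hypotheses of Theorem \ref{local} hold with $C=(4\pi)^{-\alpha}/\Gamma(\alpha+1)$.

The lowest eigenvalue of $B$ is $j^2$, where $j$ is the first positive zero of the Bessel function $J_{\alpha-1}$. The normalized eigenfunction $u$ is a multiple of $|x|^{1-\alpha}J_{\alpha-1}(j|x|)$. From $\int_0^1J_{\alpha-1}(js)^2s\,ds=\frac12J_{\alpha-1}'(j)^2$ we find
$$
u(0)^2=\frac{(j/2)^{2\alpha-2}}{\pi^\alpha\,\Gamma(\alpha)\,J_{\alpha-1}'(j)^2}.
$$
Since $\nu([0,j^2])=e^{-2\eta j^2}u(0)^2$, it follows that
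$$
\lim_{\eta\to0}\frac{\nu([0,j^2])}{Cj^{2\alpha}}=\frac{4\alpha}{j^2J_{\alpha-1}'(j)^2}.
$$
As $\alpha\to\infty$ one has $j\sim\alpha$ and $|J_{\alpha-1}'(j)|\sim c\,\alpha^{-2/3}$ with $c=1.113\ldots$; see \cite[Sec.~9.5]{AbSt}. The right side is thus asymptotic to $4c^{-2}\alpha^{1/3}$. This completes the proof of Theorem \ref{local}.\qed

\end{document}
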